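\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\emin}{e_{\min}}
\newcommand{\rmax}{\rho_{\max}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{The exact range of validity of a microscopic derivation\\ of traffic flow on a junction with two entry lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study follow-the-leader traffic on two roads which merge under a traffic light of period $T$. Cardaliaguet proved that, at scale $\ep$, this system converges to a conservation law with an explicit germ at the junction when $T=\ep^{-\alpha}$ and $2/3<\alpha<1$. We show that the convergence holds if and only if $T\to\infty$ and $\ep T\to0$. We need no BV bound on the data and no structure condition on the flux besides uniform concavity. The worst error on the cumulative number of vehicles is exactly of order $T^{-1}\log T+\ep T|\log(\ep T)|$, and the second logarithm disappears for BV data. If the period is fixed and at least three times the relaxation time of the drivers, there is no macroscopic model at all: configurations with the same limit density can share the exit road in different ways.
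\end{abstract}

\section{Introduction}

\subsection{Foreword}

Where two roads merge, a macroscopic traffic model has to say how the room on the exit road is shared. One way to select a rule is to derive it from the motion of individual vehicles. Such derivations are available on a single road \cite{DR}, on a road with a local perturbation or a discontinuous flux \cite{ACC,FSZ}, and at a bifurcation \cite{CF}.

For a merge, Cardaliaguet, Forcadel and Monneau \cite{CFM} homogenized a conservation law with a periodic traffic light. They obtained a junction condition given by a germ $\mathcal G$, in the sense of \cite{AKR}. Cardaliaguet \cite{C} then derived this germ from a follow-the-leader model. His theorem is our starting point and, to our knowledge, the only earlier convergence result for this model. It requires a period $T=\ep^{-\alpha}$ with $\alpha\in(2/3,1)$, where $\ep$ is the scaling parameter. It also requires initial densities bounded in BV and a monotonicity condition on the velocity. The long period is presented in \cite{C} as a technical restriction. One would thus like to know which periods are admissible and, above all, whether a light of fixed period can be homogenized.

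We prove that the admissible periods are exactly those with $1\ll T\ll\ep^{-1}$ (Corollary \ref{cor}). In this range we give an error estimate (Theorem \ref{thm.main}) which is optimal, logarithms included (Theorem \ref{thm.opt}). For a fixed period the limit is never described by $\mathcal G$ for all data. Moreover, unless both green phases are very short, no other junction condition can replace $\mathcal G$: the limit is not a function of the initial density (Theorem \ref{thm.fixed}). The reason is a resonance. A congested exit road may admit exactly one vehicle every $m$ periods, and a microscopic shift then decides which road supplies it.

The proof in \cite{C} rests on BV estimates, Kato's inequality and correctors. We use none of these and work instead with cumulative numbers of vehicles, in the spirit of Newell \cite{Ne}. On each branch these numbers satisfy the Lax--Hopf formula up to an error which is logarithmic in the elapsed time. This reduces the problem to a few inequalities for the numbers of vehicles that have crossed the junction. The inequalities describe two queues sharing a server, and they are stable in the uniform norm. To lose only $O(\log T)$ vehicles per period, we restart the Lax--Hopf formula a time $T^2$ before each green phase.

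Several of these ideas have precedents. Lax-type formulas were used to reduce a junction to a problem on its boundary values by Bressan and Nguyen \cite{BN}. Han, Gayah, Piccoli, Friesz and Yao \cite{HGPFY} used them to compare on-and-off and averaged signals at the PDE level, and saw the role of strict concavity when the exit road is congested. The sharing rule is a capped form of Daganzo's merge \cite{Da} and of generalized processor sharing \cite{PG}, whose Lipschitz stability was studied by Dupuis and Ramanan \cite{DuR}. Logarithmic errors also occur in the vanishing viscosity limit for uniformly convex Hamiltonians \cite{CD}. Finally, our $L^1$ estimate quantifies the concavity argument of \cite[Section 3.3]{C}.

Two questions are left open. For fixed periods below the threshold of Theorem \ref{thm.fixed}, we exclude the germ $\mathcal G$ but not every other limit model. Also, optimality is proved for the cumulative numbers and not for the $L^1$ rate deduced from them.

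\medskip
{\bf Organization of the paper:} The models and the results are stated in the remainder of this section. Section \ref{sec.prelim} gathers elementary facts and Section \ref{sec.branch} contains the discrete Lax--Hopf inequalities. The error estimate is proved in Section \ref{sec.main} and its optimality in Section \ref{sec.opt}. Section \ref{sec.fixed} deals with fixed periods.

\subsection{Notation and assumptions}

Roads $1$ and $2$ are incoming and are parametrized by $I^1=I^2=(-\infty,0]$. Road $0$ is outgoing and is parametrized by $I^0=[0,\infty)$. The letter $l$ denotes any road, $k$ an incoming road, and $k'=3-k$ the other one. We write $[g]_s^t=g(t)-g(s)$.

\medskip
{\bf Assumption (H).} The flux $f\in C^2([0,\rmax])$ satisfies $f(0)=f(\rmax)=0$ and $-K\le f''\le-\kappa<0$.

\medskip
We extend $f$ to $[0,\infty)$ as a $C^2$ map with the same bounds on $f''$. Then $v(r)=f(r)/r$ satisfies $-K/2\le v'\le-\kappa/2$. The condition of \cite{C} that $rv'(r)$ be nonincreasing is not assumed. We set
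$$
\emin=\frac1{\rmax},\quad F=\max f=f(\rho_c),\quad e_c=\frac1{\rho_c},\quad c_*=\max_{[0,\rmax]}|f'|,\quad \tau=\frac{1}{\rmax|f'(\rmax)|}.
$$
The velocity law is $V(e)=v(1/e)$ for $e\ge\emin$ and $V(e)=0$ for $e\le\emin$, with $V(\infty)=V_{\max}=f'(0)$. It is increasing and concave on $[\emin,\infty)$, and $V'(\emin^+)=1/\tau$. Thus $\tau$ is the relaxation time of a driver in a jam. For a quadratic flux, $\tau=\emin/V_{\max}$.

We fix $\theta\in(0,1)$ and set $\theta^1=\theta$, $\theta^2=1-\theta$, $\underline\theta=\min(\theta^1,\theta^2)$ and $T_k=\theta^kT$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $f$ and $\theta$.

\subsection{The microscopic model}

The model is that of \cite{C}. Finitely many vehicles have positions $X^i(t)$. A vehicle is on Road $0$ if $X^i(t)\ge0$, and otherwise on the incoming road where it started. The \emph{green phases} of Road $1$ are the intervals $[0,T_1)$ mod $T$, and those of Road $2$ are the intervals $[T_1,T)$ mod $T$. Outside its green phases, an incoming road has a red light.

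The \emph{leader} of a road is its right-most vehicle. Let $D^i(t)$ be the distance from vehicle $i$ to the next vehicle on its road. For the leader of an incoming road, $D^i(t)$ is the distance to the left-most vehicle of Road $0$. If there is no such vehicle, $D^i(t)=\infty$. The dynamics is
\be\label{eq.X}
\dot X^i(t)=\begin{cases}V(-X^i(t))&\text{if $i$ leads an incoming road with a red light,}\\ V(D^i(t))&\text{otherwise.}\end{cases}
\ee
We always assume that, at time $0$, vehicles on the same road are at distance at least $\emin$.

The \emph{counting functions} are
\begin{align*}
u^k(t,x)&=\#\{i\text{ starting on Road }k:\ X^i(t)\ge x\},&&x\in I^k,\ k=1,2,\\
u^0(t,x)&=\#\{i:\ X^i(t)\ge x\}-\#\{i:\ X^i(0)\ge0\},&&x\in I^0.
\end{align*}
We set $n^l(t)=u^l(t,0)$. So $n^k(t)$ vehicles have left Road $k$ at time $t$, and $n^0=n^1+n^2$. The scaled counting functions and densities are
$$
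u^{\ep,l}(t,x)=\ep u^l\Big(\frac t\ep,\frac x\ep\Big),\qquad
\rho^{\ep,l}(\ep t,\ep x)=\sum_{i\text{ on Road }l}\frac{{\bf 1}_{[X^i(t),X^i(t)+D^i(t))}(x)}{D^i(t)} .
$$

\subsection{The limit model}

Let $f^-(p)=f(\max(p,\rho_c))$. The germ $\mathcal G$ is the set of $(p^0,p^1,p^2)\in[0,\rmax]^3$ such that
\be\label{germ}
f(p^0)=f(p^1)+f(p^2),\qquad f(p^k)\le\theta^kF,\qquad f^-(p^k)\ge\theta^kf^-(p^0)\quad(k=1,2).
\ee
Let $\bar\rho=(\bar\rho^l)$ be measurable with values in $[0,\rmax]$. By \cite{CFM} (see \cite[Section 1.4]{C}), there is a unique $\rho=(\rho^l)$ with values in $[0,\rmax]$ such that
\be\label{eq.macro}
\begin{array}{l}
\partial_t\rho^l+\partial_x(f(\rho^l))=0\ \text{ in the entropy sense inside Road }l,\qquad\rho^l(0,\cdot)=\bar\rho^l,\\[2pt]
(\rho^0(t,0^+),\rho^1(t,0^-),\rho^2(t,0^-))\in\mathcal G\ \text{ for a.e. }t>0 .
\end{array}
\ee
The traces are strong ones \cite{Pa}. The counting function $U^l$ of this solution is the Lipschitz map on $[0,\infty)\times I^l$ defined by
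$$
\partial_tU^l=f(\rho^l),\qquad\partial_xU^l=-\rho^l,\qquad U^l(0,0)=0 .
$$
We set $\bar n^l(t)=U^l(t,0)$. Its derivative is the flux of the trace, so that $\bar n^0=\bar n^1+\bar n^2$.

\subsection{Main results}

We measure the error by
$$
E^\ep(t)=\max_{l=0,1,2}\ \sup_{x\in I^l}|u^{\ep,l}(t,x)-U^l(t,x)| .
$$
Estimates are stated for $t\le1$. Other horizons follow by changing $\ep$, since \eqref{eq.macro} is invariant under dilations.

\begin{Theorem}\label{thm.main}
Assume {\bf (H)} and $2\le T\le(2\ep)^{-1}$. Set
$$
\Lambda=\min\big\{|\log(\ep T)|,\ 1+TV(\rho^{\ep,0}(0,\cdot))\big\},\qquad
\omega^\ep=E^\ep(0)+\frac{\log T}{T}+\ep T\Lambda .
$$
Then
\be\label{est.main}
\sup_{t\le1}E^\ep(t)\le C\omega^\ep .
\ee
Moreover, for any $R\ge1$ there is $C_R=C_R(f,\theta)$ such that
\be\label{est.L1}
\sum_{l=0}^2\int_0^1\!\!\int_{I^l\cap[-R,R]}|\rho^{\ep,l}-\rho^l|\,dxdt\le C_R\sqrt{\omega^\ep}.
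\ee
\end{Theorem}

Call a family of initial configurations \emph{well prepared} if it satisfies the assumptions of \cite{C}. These are the following: there are $O(\ep^{-1})$ vehicles, $D^i(0)\ge\emin$ for all $i$, and the $\rho^{\ep,l}(0,\cdot)$ are bounded in BV, are supported in a fixed compact set and converge in $L^1$ to $\bar\rho^l$. For such a family $E^\ep(0)\to0$ by \eqref{prim} below, and $\Lambda$ is bounded. Note that $E^\ep(0)\to0$ already holds for weakly converging densities with uniformly bounded supports.

\begin{Theorem}\label{thm.opt}
Assume {\bf (H)}. There are $c,\ep_0>0$, depending only on $f$ and $\theta$, with the following properties.

(i) There is a well prepared family, with $E^\ep(0)\le\ep$, such that for all $\ep\le\ep_0$ and all $T>0$,
$$
\sup_{t\le1}|u^{\ep,1}(t,0)-U^1(t,0)|\ge c\Big(\frac{\log(1+T)}{T}+\min(1,\ep T)\Big).
$$

(ii) If $\ep\le\ep_0$ and $2\le T\le(2\ep)^{-1}$, there are a density $\bar\rho$ and an initial configuration with $E^\ep(0)\le\ep$ such that
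$$
\sup_{t\le1}E^\ep(t)\ge c\Big(\frac{\log T}{T}+\ep T|\log(\ep T)|\Big).
$$
\end{Theorem}

\begin{Corollary}\label{cor}
Let $T=T(\ep)>0$. If $T\to\infty$ and $\ep T\to0$, then $\rho^\ep\to\rho$ in $L^1_{loc}$, up to the junction, whenever $E^\ep(0)\to0$. Conversely, if this convergence holds for all well prepared families, then $T\to\infty$ and $\ep T\to0$.
\end{Corollary}

In particular every exponent $\alpha\in(0,1)$ is admissible. For well prepared data with $E^\ep(0)=O(\ep)$, the best guaranteed error in \eqref{est.main} is of order $\sqrt{\ep|\log\ep|}$. It is reached for $T$ of order $\sqrt{|\log\ep|/\ep}$.

Our last result concerns a period which does not depend on $\ep$. Set
$$
\tau_k=\tau+\frac{T_{k'}}{\exp(T_k/\tau)-1},\qquad k=1,2 .
$$

\begin{Theorem}\label{thm.fixed}
Assume {\bf (H)}. Let $T$ be fixed and such that $T_k>\tau_k$ for some $k$. This is the case for every $\theta$ if $T\ge3\tau$. Then there are $c_0>0$ and two well prepared families, with the same limit $\bar\rho$, such that for $t\in[0,1]$:
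\begin{itemize}
\item for the first family, $u^{\ep,k'}(t,0)=0$ for all small $\ep$;
\item for the second one, $\liminf_{\ep\to0}u^{\ep,k'}(t,0)\ge c_0t$.
\end{itemize}
If also $T_{k'}>\tau_{k'}$, then $u^{\ep,k}(t,0)=0$ for the second family and small $\ep$.
\end{Theorem}

The mass on Road $k'$ at time $t$ is its initial mass minus $u^{\ep,k'}(t,0)$, up to $O(\ep)$. Alternating the two families along a sequence $\ep\to0$ therefore gives well prepared data for which $\rho^\ep$ does not converge, even weakly.

\section{Preliminary results}\label{sec.prelim}

\subsection{The discrete model}

The next lemma is essentially contained in \cite[Section 2]{C}.

\begin{Lemma}\label{lem.basic}
System \eqref{eq.X} has a unique solution. Vehicles on the same road keep their order and stay at distance at least $\emin$. When a vehicle enters Road $0$, no other vehicle is in $[0,\emin)$. If $[a,b)$ is a green phase of Road $k$, then $n^{k'}$ is constant on $[a,b]$.
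\end{Lemma}

\begin{proof}
During a green phase of Road $k$, the vehicles of Roads $k$ and $0$ form one file, and those of Road $k'$ form a file behind a fixed obstacle at $0$. Both files solve Lipschitz systems. Each gap $d$ in these files satisfies $\dot d\ge-V(d)$, hence $d(t)\ge\min(d(a),\emin)$. So the order is preserved and the obstacle is not reached. A vehicle which reaches $0$ has at that time a gap at least $\emin$, since otherwise it would have been at rest just before. We conclude by induction on the phases.
\end{proof}

The \emph{label} of a vehicle $i$ on Road $l$ is $u^l(t,X^i(t))$. It is constant while the vehicle stays on this road, and the vehicle just ahead of label $j$ has label $j-1$. The leader of Road $k$ has label $n^k(t)+1$. By Lemma \ref{lem.basic},
\be\label{lip}
0\le u^l(t,x)-u^l(t,y)\le\rmax(y-x)+1\qquad\text{for }x\le y\text{ in }I^l .
\ee
Each term in the definition of $\rho^{\ep,l}$ has mass $\ep$ (or $0$ if $D^i=\infty$), so that
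\be\label{prim}
\Big|u^{\ep,l}(t,x)-u^{\ep,l}(t,0)+\int_0^x\rho^{\ep,l}(t,y)dy\Big|\le\ep\qquad\text{for }x\in I^l.
\ee

\subsection{The Lax--Hopf formula}

For $t\ge0$ and $x\in\R$, let
$$
L(t,x)=\max_{0\le p\le\rmax}\{tf(p)-px\}.
$$
This map is Lipschitz, convex and positively homogeneous, hence subadditive. It is nondecreasing in $t$, nonincreasing in $x$, and $L(t,0)=Ft$. Moreover $L(t,x)\ge\rmax\max(-x,0)$, with equality if $|x|\ge c_*t$.

For $t>0$ the maximizer $P(t,x)$ is unique, and $f'(P)$ is the projection of $x/t$ on $[f'(\rmax),f'(0)]$. Hence $L$ is locally $C^{1,1}$ in $\{t>0\}$, with
\be\label{Lder}
\partial_tL=f(P),\quad\partial_xL=-P,\quad0\le\partial_{xx}L\le\frac{{\bf 1}_{|x|\le c_*t}}{\kappa t},\quad\partial_{tt}L\le\frac{c_*^2}{\kappa t}.
\ee
For $s_0\le t$, we denote by $\Sigma^l(s_0,t)$ the set $(\{s_0\}\times I^l)\cup([s_0,t]\times\{0\})$.

Inside each road, $U^l$ is a viscosity solution of $\partial_tU-f(-\partial_xU)=0$. This follows from \cite{KR} and the finite speed of propagation. The Hamiltonian is convex and $-\partial_xU^l\in[0,\rmax]$. So $U^l$ is given in terms of its own initial and boundary values by the classical Lax--Hopf formula (see \cite{Li}):
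\be\label{LH}
U^l(t,x)=\min_{(s,y)\in\Sigma^l(0,t)}\{U^l(s,y)+L(t-s,x-y)\}.
\ee
By \eqref{Lder}, each map of $x$ in this minimum has a second derivative at most $1/(\kappa t)$ if $s=0$, and at most $c_*/(\kappa|x|)$ if $y=0$. Therefore, inside each road,
\be\label{oleinik}
-\partial_x\rho^l(t,\cdot)\le C\big(t^{-1}+|x|^{-1}\big).
\ee

\section{$L^\infty$-type estimates on a branch}\label{sec.branch}

We prove that $u^l$ satisfies both halves of \eqref{LH} up to a logarithm. The results of this section hold for every $T>0$. Time derivatives at a first contact time are left derivatives.

\subsection{Consistency}

\begin{Lemma}\label{lem.cons}
Let $d\ge\emin$ and $a\ge0$. Let $w\in C^{1,1}([x,x+d])$ be nonincreasing and $p=-w'(x)$.

(i) If $w''\le a$ and $w(x)-w(x+d)\le1$, then $pV(d)\le f(p)+Ka$.

(ii) If $w''\ge-a$ and $w(x)-w(x+d)\ge1$, then $pV(d)\ge f(p)-Ka$.
\end{Lemma}

\begin{proof}
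Let $r=1/d$. Then $pV(d)-f(p)=p(v(r)-v(p))$, and $-K/2\le v'\le0$.

For (i), we may assume $r<p$, and it suffices to show that $p(p-r)\le2a$. We have $pz-az^2/2\le1$ for $z\in[0,d]$. If $d\le2/p$, the choice $z=d$ gives $p-r\le ad/2\le a/p$. Otherwise the choice $z=2/p$ gives $p^2\le2a$.

For (ii), we may assume $r>p$. Since $pd+ad^2/2\ge1$, we get $p(r-p)\le r(r-p)\le a/2$.
\end{proof}

\subsection{The upper bound}

\begin{Proposition}\label{prop.up}
For any road $l$, any $0\le s\le t$ and any $x,y\in I^l$,
$$
u^l(t,x)\le u^l(s,y)+L(t-s,x-y)+C\log(2+t-s).
$$
In particular,
\be\label{cap}
[n^l]_s^t\le F(t-s)+C\log(2+t-s).
\ee
\end{Proposition}

\begin{proof}
The phase of the light plays no role here, so we take $s=0$. We may assume $y\le x+c_*t$. Indeed, the other case reduces to $y=x+c_*t$ by \eqref{lip}.

For $j\ge1$, let $Z_j$ be the position of the vehicle with label $u^l(0,y)+j$ on Road $l$. If $l=1,2$, we follow it during the whole interval $[0,t]$. If $l=0$, we follow it only while it is on Road $0$. In both cases, for $j\ge2$,
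$$
\dot Z_j\le V(Z_{j-1}-Z_j),\qquad Z_{j-1}-Z_j\ge\emin,
$$
because what a vehicle reacts to is never ahead of $Z_{j-1}$. Also $Z_j\le y+V_{\max}t$. Consider the barrier
$$
w(r,z)=L(1+r,z-y)+\phi(z)+C_1\log(1+r)+2,\qquad r\in[0,t],
$$
where $\phi=0$ if $l=1,2$, and
$$
\phi(z)=M\log\frac{1+y+V_{\max}t}{1+z}\qquad\text{for }0\le z\le y+V_{\max}t,\quad\text{if }l=0 .
$$
We choose $M\ge2K/\kappa$ such that $M\log(1+\emin)\ge1$, and then $C_1>M+K/\kappa$.

We claim that $w(r,Z_j(r))>j$, and argue by induction on $j$. The case $j=1$ is clear since $w\ge2$. Let $j\ge2$. If the vehicle is followed from time $0$, then $Z_j(0)\le y-(j-1)\emin$, so $w(0,Z_j(0))\ge j+1$. If instead $l=0$ and the vehicle enters at time $r$, then $Z_{j-1}(r)\ge\emin$, and
$$
w(r,0)\ge w(r,Z_{j-1}(r))+M\log(1+\emin)>j .
$$
Suppose that there is a first time $r$ at which $w(r,z)=j$, where $z=Z_j(r)$. Set $d=Z_{j-1}(r)-z$, $P=P(1+r,z-y)$ and $q=-\phi'(z)$. Then
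$$
\partial_rw(r,z)\le(P+q)V(d),\qquad w(r,z)-w(r,z+d)<1 .
$$
On $[z,z+d]$ we have $\partial_{zz}w\le\frac{1}{\kappa(1+r)}+\frac{q^2}M$. Lemma \ref{lem.cons}(i) and the concavity of $f$ give
$$
f(P)+\frac{C_1}{1+r}\le f(P)+f'(P)q-\frac\kappa2q^2+\frac KMq^2+\frac K{\kappa(1+r)} .
$$
Here either $q=0$, or $q=M/(1+z)$ and $f'(P)\le z/(1+r)$. So $f'(P)q\le M/(1+r)$, which contradicts the choice of $M$ and $C_1$. The claim is proved.

If $j=u^l(t,x)-u^l(0,y)\ge1$, then $Z_j(t)\ge x$, and therefore $j<w(t,x)$. Finally $L(1+t,\cdot)\le L(t,\cdot)+F$, and $\phi(x)\le M\log(1+2c_*t)$ because $y\le x+c_*t$.
\end{proof}

\subsection{The lower bound}

\begin{Proposition}\label{prop.low}
(i) For any road $l$, any $0\le s_0\le t$ and any $x\in I^l$, there is $(s,y)\in\Sigma^l(s_0,t)$ such that
$$
u^l(t,x)\ge u^l(s,y)+L(t-s,x-y)-C\log(2+t-s).
$$
(ii) If $[a,b)$ is a green phase of Road $k$, there are $l\in\{0,k\}$ and $y\in I^l$ such that
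$$
n^l(b)\ge u^l(a,y)+L(b-a,-y)-C\log(2+b-a).
$$
\end{Proposition}

\begin{proof}
(i) Fix $C_2>K/\kappa$ and set
$$
w(s,y)=\mu-L(1+t-s,x-y)+C_2\log(1+t-s),\qquad s\in[s_0,t],
$$
where $\mu$ is the largest constant such that $w\le u^l-1$ on $\Sigma^l(s_0,t)$. With $p=-\partial_yw\in[0,\rmax]$, we have
$$
\partial_sw=f(p)-\frac{C_2}{1+t-s},\qquad\partial_{yy}w\ge-\frac1{\kappa(1+t-s)}.
$$
Let $Z_j$ be the position of the vehicle with label $j$. We claim that $w(s,Z_j(s))<j$ while this vehicle is on Road $l$. This holds at time $s_0$ and, for $l=0$, at the time of entry. We argue by induction on $j$ and consider a first time $s$ of equality. At this time $\partial_sw\ge p\dot Z_j$.

If the vehicle is the leader of Road $0$, then $p\dot Z_j=pV_{\max}\ge f(p)$, a contradiction. Otherwise, let $d=Z_{j-1}(s)-Z_j(s)$ if there is a vehicle ahead on the same road, and $d=-Z_j(s)$ if the vehicle leads an incoming road. In both cases
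$$
\dot Z_j\ge V(d),\qquad w(s,Z_j(s)+d)<j-1 .
$$
In the second case, the last inequality comes from $w(s,0)\le n^l(s)-1=j-2$. As $|\partial_yw|\le\rmax$, we have $d\ge\emin$. Lemma \ref{lem.cons}(ii) then gives $p\dot Z_j>\partial_sw$, again a contradiction. The claim follows.

If Road $l$ carries a vehicle to the left of $x$ at time $t$, the closest one has label $u^l(t,x)+1$. Hence $u^l(t,x)\ge w(t,x)-1$. If there is none and $l=0$, then $u^0(t,x)=n^0(t)\ge w(t,x)$. In these two cases $u^l(t,x)\ge\mu-F-1$, and we take for $(s,y)$ a point of $\Sigma^l(s_0,t)$ where $w\ge u^l-2$. If there is none and $l\ne0$, the result holds with $s=s_0$ and $y$ very negative.

(ii) On $[a,b]$, Roads $k$ and $0$ form a single file on $\R$. Its counting function is $u^k$ on $I^k$ and $u^0-n^{k'}(a)$ on $I^0$. We repeat the argument for this file at the point $(b,0)$, with $\{a\}\times\R$ in place of $\Sigma^l(s_0,t)$.
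\end{proof}

\section{Proof of the main result}\label{sec.main}

Unless otherwise stated, we now use unscaled variables, with the horizon $t_*=1/\ep$. We keep the notation $U^l$ for $\ep^{-1}U^l(\ep t,\ep x)$, and likewise for $\rho^l$ and $\bar n^l$. In this section $2\le T\le t_*/2$. For $s\le t$, set
$$
A^l_s(t)=\inf_{y\in I^l}\{u^l(s,y)+L(t-s,-y)\},\qquad\bar A^l(t)=\inf_{y\in I^l}\{U^l(0,y)+L(t,-y)\},
$$
and $A^l=A_0^l$. These maps are nondecreasing and $F$-Lipschitz in $t$. With $\delta=E^\ep(0)/\ep$, we have $|A^l-\bar A^l|\le\delta$. One may think of $A^k-n^k$ as the queue on Road $k$, and of $A^0-n^0$ as the unused room on Road $0$.

\subsection{A queueing problem at the junction}

\begin{Definition}
Let $\eta\ge0$. A triple $(n^l)$ on $[0,t_*]$, with $n^0=n^1+n^2$ and $n^l(0)=0$, is an \emph{$\eta$-solution with data $(A^l)$} if, for $0\le s\le t\le t_*$ and $k=1,2$:
\begin{itemize}
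\item[(Q1)] $n^l\le A^l+\eta$ for $l=0,1,2$;
\item[(Q2)] $[n^k]_s^t\le\theta^kF(t-s)+\eta$;
\item[(Q3)] if $n^k<A^k-\eta$ on $(s,t)$, then $[n^{k'}/\theta^{k'}-n^k/\theta^k]_s^t\le\eta$;
\item[(Q4)] if $n^k<A^k-\eta$ and $n^0<A^0-\eta$ on $(s,t)$, then $[n^k]_s^t\ge\theta^kF(t-s)-\eta$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem.macro}
The triple $(\bar n^l)$ is a $0$-solution with data $(\bar A^l)$.
\end{Lemma}

\begin{proof}
Property (Q1) follows from \eqref{LH}, and (Q2) from \eqref{germ}. Suppose that $\bar n^l(t)<\bar A^l(t)$. By continuity, at any $(t',x)$ close to $(t,0)$ the minimum in \eqref{LH} is reached at a point $(s,0)$. If $U^l$ is differentiable at $(t',x)$ and $x\ne0$, we get $\rho^l(t',x)=-\partial_xL(t'-s,x)$. This is at least $\rho_c$ for $x<0$ and at most $\rho_c$ for $x>0$.

Let $(p^l)$ denote the traces. Almost everywhere on $\{\bar n^k<\bar A^k\}$ we thus have $p^k\ge\rho_c$, and by \eqref{germ},
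$$
f(p^k)=f^-(p^k)\ge\theta^kf^-(p^0)\ge\theta^k(f(p^1)+f(p^2)).
$$
This gives (Q3). Where in addition $\bar n^0<\bar A^0$, we have $f^-(p^0)=F$, which gives (Q4).
\end{proof}

\begin{Lemma}\label{lem.stab}
If the discrete triple $(n^l)$ is an $\eta$-solution with data $(A^l)$, where $\eta\ge1$, then $|n^l-\bar n^l|\le6(\eta+\delta)/\underline\theta^2$ on $[0,t_*]$.
\end{Lemma}

\begin{proof}
Set $\gamma=(\eta+\delta)/\underline\theta$, $z^k=(n^k-\bar n^k)/\theta^k$ and $z^0=\theta^1z^1+\theta^2z^2=n^0-\bar n^0$. The jumps of these maps are at most $\gamma$. By (Q1),
$$
z^l>\gamma\ \Longrightarrow\ \bar n^l<\bar A^l,\qquad\qquad z^l<-\gamma\ \Longrightarrow\ n^l<A^l-\eta .
$$
Let $M=\max_k\sup|z^k|$ and $D=\sup|z^1-z^2|$. Fix $t$ and $k$.

Let $s$ be the supremum of the times in $[0,t]$ at which $\min(z^k,z^0)\le\gamma$. Since $z^k=z^0+\theta^{k'}(z^k-z^{k'})$, we have $z^k(s)\le2\gamma+\theta^{k'}D$. By (Q4) for $\bar n$ and (Q2) for $n$, $[z^k]_s^t\le\gamma$. The same argument applies to $-z^k$, with the roles of $n$ and $\bar n$ exchanged. Hence
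$$
M\le(1-\underline\theta)D+3\gamma .
$$
Now let $s$ be the supremum of the times in $[0,t]$ at which $\min(z^k,-z^{k'})\le\gamma$. Then $(z^k-z^{k'})(s)\le M+2\gamma$. We apply (Q3) to $\bar n$ on Road $k$ and to $n$ on Road $k'$, and obtain $[z^k-z^{k'}]_s^t\le\gamma$. Thus $D\le M+3\gamma$. The two inequalities give $M\le6\gamma/\underline\theta$.
\end{proof}

\subsection{The discrete model as an approximate solution}

Fix $k$. Let $[a_i,b_i)$, $i\ge0$, be the green phases of Road $k$, so that $a_i\ge iT$. We only consider those with $b_i\le t_*$.

\begin{Lemma}\label{lem.alt}
There is a constant $C_3$ such that, for each $i$, one can find $l\in\{0,k\}$ for which one of the following holds:
\begin{align}
&[n^l]_s^{b_i}\ge F(b_i-s)-C_3\log(2+b_i-s)&&\text{for some }s\in[0,a_i],\label{sat}\\
&n^l(b_i)\ge A^l_{s_0}(b_i)-C_3\log(2+b_i-s_0)&&\text{for all }s_0\in[0,a_i].\label{unsat}
\end{align}
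\end{Lemma}

\begin{proof}
Take $l$ and $y$ from Proposition \ref{prop.low}(ii). Given $s_0$, apply Proposition \ref{prop.low}(i) at $(a_i,y)$. By the subadditivity of $L$, there is $(s,y')\in\Sigma^l(s_0,a_i)$ such that
$$
n^l(b_i)\ge u^l(s,y')+L(b_i-s,-y')-C_3\log(2+b_i-s).
$$
If $y'=0$ for some $s_0$, we have \eqref{sat}. Otherwise $s=s_0$ for every $s_0$, and \eqref{unsat} holds.
\end{proof}

We say that $i$ is \emph{saturated} if \eqref{sat} holds for some $l\in\{0,k\}$. By \eqref{cap}, there is $C_4$ such that, for every road $l$ and every interval $J=[s,t]$ of length at most $T$,
$$
\mathcal D^l(J):=F(t-s)+C_4\log T-[n^l]_s^t\ge0 .
$$
The \emph{deficit} of the $i$-th phase is $\mathcal D_i=\mathcal D^k([a_i,b_i])=\mathcal D^0([a_i,b_i])$.

\begin{Lemma}\label{lem.def}
The sum of the $\mathcal D_i$ over the saturated indices is at most $Ct_*T^{-1}\log T$.
\end{Lemma}

\begin{proof}
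Let $i$ be saturated, with $l$ and $s$ as in \eqref{sat}. Let $i'\le i$ be the least index such that $a_{i'}\ge s$, and set $m=i-i'+1$. The switching times cut $[s,b_i]$ into at most $2m+1$ intervals $J$, and $b_i-s\le(m+1)T$. As all the $\mathcal D^l(J)$ are nonnegative,
$$
\sum_{h=i'}^i\mathcal D_h\le\sum_J\mathcal D^l(J)\le(2m+1)C_4\log T+C_3\log(2+(m+1)T)\le Cm\log T .
$$
Start from the largest saturated index and remove its block $\{i',\dots,i\}$. Repeat with the largest saturated index that remains, and so on. The blocks so obtained are disjoint and cover all saturated indices. Their total length is at most $t_*/T+1$.
\end{proof}

\begin{Proposition}\label{prop.approx}
The triple $(n^l)$ is an $\eta$-solution with data $(A^l)$, for
$$
\eta=C\big(t_*T^{-1}\log T+T\Lambda\big).
$$
\end{Proposition}

\begin{proof}
We have $\log(2+t_*)\le Ct_*T^{-1}\log T$ and $\Lambda\ge\log2$. So $\eta$ absorbs the errors of order $\log(2+t_*)$ and of order $T$, as well as an error of order $\log T$ in each period. In particular, (Q1) follows from Proposition \ref{prop.up}, and (Q2) from $\mathcal D_i\ge0$ and \eqref{cap}.

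Under the assumption of (Q4), inequality \eqref{unsat} with $s_0=0$ fails for both values of $l$ when $b_i\in(s,t)$. So all green phases inside $(s,t)$ are saturated. There are at least $(t-s)/T-2$ of them, and $[n^k]_{a_i}^{b_i}\ge\theta^kFT-\mathcal D_i$. Hence (Q4) follows from Lemma \ref{lem.def}.

We turn to (Q3). By \eqref{cap}, the incomplete periods at the two ends of $(s,t)$ contribute at most $CT$. For a period $[a_i,a_{i+1}]\subset(s,t)$, the quantity to be estimated is
$$
Q_i=\frac{[n^0]_{b_i}^{a_{i+1}}}{\theta^{k'}}-\frac{[n^0]_{a_i}^{b_i}}{\theta^k}.
$$
If $i$ is saturated, \eqref{cap} gives $Q_i\le C(\mathcal D_i+\log T)$, and we sum these terms by Lemma \ref{lem.def}.

If $i$ is not saturated, then \eqref{unsat} holds, and $l=0$ because $n^k(b_i)<A^k(b_i)-\eta$. We use \eqref{unsat} with $s_0=\max(a_i-T^2,0)$ and write $B_i=A^0_{s_0}$. Together with Proposition \ref{prop.up}, it gives
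$$
n^0(b_i)\ge B_i(b_i)-C\log T,\qquad n^0\le B_i+C\log T\ \text{ at }a_i\text{ and }a_{i+1}.
$$
Therefore $Q_i\le S_i+C\log T$, where
$$
S_i=T\Big(\frac1{T_{k'}}\int_{b_i}^{a_{i+1}}B_i'-\frac1{T_k}\int_{a_i}^{b_i}B_i'\Big).
$$
It remains to bound the sum of the positive parts $S_i^+$ by $C(t_*/T+T\Lambda)$.

We have $S_0\le FT$. For $i\ge1$, \eqref{Lder} shows that $B_i''\le C/\min(a_i,T^2)$ on $[a_i,\infty)$. Hence
\be\label{Si}
S_i\le\frac{CT^2}{\min(a_i,T^2)}\le C\Big(1+\frac Ti\Big).
\ee
This gives $\sum S_i^+\le C(t_*/T+T\log(t_*/T))$, which is the first of the two bounds contained in $\Lambda$.

For the second one, let $\varrho$ be the unscaled discrete density on Road $0$ at time $0$. By \eqref{Si}, the indices with $a_i>T^2$ contribute at most $Ct_*/T$. For the others $B_i=A^0$. By \eqref{prim}, this map differs by at most $1$ from
$$
B(t)=\min_{y\ge0}G(t,y),\qquad G(t,y)=L(t,-y)-\int_0^y\varrho .
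$$
So these indices contribute at most $Ct_*/T+T\cdot TV(B')$.

Let $y(t)$ be the smallest minimizer and $p(t)=P(t,-y(t))$. Then $B'=f(p)$ a.e. Since $\partial_yG=P(t,-y)-\varrho(y)$ is nonincreasing in $t$, the map $y(\cdot)$ is nondecreasing. If $y(t)=0$, then $p(t)=\rho_c$. If $y(t)>0$, optimality gives $\varrho(y(t)^+)\le p(t)\le\varrho(y(t)^-)$. Moreover $p$ is nonincreasing on any interval where $y$ is constant. So, once $y(t)>0$, the point $(y(t),p(t))$ moves monotonically along the completed graph of $\varrho$. Hence $TV(B')\le c_*(\rmax+TV(\varrho))$, and the proof is complete.
\end{proof}

\subsection{Proof of the convergence}

\begin{proof}[Proof of Theorem \ref{thm.main}]
{\it Step 1: the counting functions.} By Proposition \ref{prop.approx} and Lemma \ref{lem.stab}, $|u^l-U^l|\le C(\eta+\delta)$ on $\Sigma^l(0,t_*)$. Let $t\le t_*$ and $x\in I^l$. Proposition \ref{prop.up}, applied at a minimizer in \eqref{LH}, gives $u^l(t,x)\le U^l(t,x)+C(\eta+\delta)$. Proposition \ref{prop.low}(i) with $s_0=0$, combined with \eqref{LH}, gives the opposite bound. Multiplying by $\ep$, we obtain \eqref{est.main}.

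\smallskip
{\it Step 2: the densities.} We return to scaled variables, fix a road and drop its index. On an incoming road we remove from $\rho^\ep$ the term of the leader, whose mass is at most $\ep$. We call $\hat\rho$ the resulting density, with $\hat\rho=\rho^\ep$ on Road $0$. It takes values in $[0,\rmax]$, so
\be\label{conc}
\frac\kappa2|\hat\rho-\rho|^2\le f(\rho)-f(\hat\rho)+f'(\rho)(\hat\rho-\rho).
\ee
Let $\varphi(x)=\sqrt{|x|}\max(2-|x|/R,0)$ on the road and $\varphi=0$ elsewhere. We integrate \eqref{conc} against $\sqrt t\,\varphi(x)$.

Let $x^i$ be the scaled positions of the vehicles on the road. Then $\frac d{dt}\int\varphi u^\ep=\ep\sum\varphi(x^i)\dot x^i$. The integral $\int\varphi f(\hat\rho)$ is the same sum, except that the leader is omitted and $\varphi(x^i)$ is replaced by the mean of $\varphi$ between $x^i$ and the next vehicle. The two differ by at most $\ep V_{\max}(TV(\varphi)+\|\varphi\|_\infty)$. An integration by parts in time and Step 1 give
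$$
\int_0^1\!\!\sqrt t\int\varphi\,(f(\rho)-f(\hat\rho))\le\int_0^1\!\!\sqrt t\,\frac d{dt}\int\varphi\,(U-u^\ep)+C_R\ep\le C_R\omega^\ep .
$$
By \eqref{prim} and Step 1, $|\int_0^x(\hat\rho-\rho)|\le C\omega^\ep$. By \eqref{oleinik}, $|\partial_x\rho|\le\partial_x\rho+C(t^{-1}+|x|^{-1})$, which implies $TV(\varphi f'(\rho(t,\cdot)))\le C_R/t$. An integration by parts in space gives
$$
\int_0^1\!\!\sqrt t\int\varphi f'(\rho)(\hat\rho-\rho)\le C_R\omega^\ep\int_0^1\frac{dt}{\sqrt t}.
$$
Therefore $\int_0^1\int_{|x|\le R}\sqrt{t|x|}\,|\hat\rho-\rho|^2\le C_R\omega^\ep$. As $(t|x|)^{-1/2}$ is locally integrable, the Cauchy--Schwarz inequality yields \eqref{est.L1}.
\end{proof}

\section{Optimality of the error estimate}\label{sec.opt}

\subsection{The discrete junction exceeds the macroscopic capacity}

We place $N=\lfloor2Ft_*\rfloor$ vehicles on Road $1$, at $Z_j(0)=-j\emin$ for $1\le j\le N$, and leave the other roads empty. This family is well prepared, with scaled limit $\bar\rho^1=\rmax{\bf 1}_{(-2F\emin,0)}$, and $E^\ep(0)\le\ep$.

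\begin{Lemma}\label{lem.gain}
For any $T>0$, we have $n^1(t)\ge\min(N,Ft-1)$ for $t\le T_1$, and
$$
n^1(iT)\ge\min\big(N,\ \theta FiT+ci\log(1+T)-1\big)\qquad\text{for all integers }i\ge0 .
$$
\end{Lemma}

\begin{proof}
Set $d_1=2e_c$, $b=\kappa\rho_c\emin/192$ and $\lambda_0=\max(d_1,8b,2d_1^2/b)$. Choose $\gamma>0$ such that
$$
2\gamma\le\min(\rho_c,\rmax-\rho_c,1/K),\qquad\gamma\theta^1/\theta^2+K\gamma^2<F .
$$
We define continuous maps $g,\lambda,\mu$ by $g(0)=\mu(0)=0$, $\lambda(0)=\lambda_0$ and
$$
(g',\lambda',\mu')=\begin{cases}(1,\ 1,\ b/\lambda)&\text{when Road 1 is green,}\\(0,\ -\theta^1/\theta^2,\ d_1^2\lambda'/\lambda^2)&\text{when it is red.}\end{cases}
$$
Then $\lambda$ is $T$-periodic and $\lambda\ge\lambda_0$. Over each period, $\mu$ increases by
$$
\int_{\lambda_0}^{\lambda_0+T_1}\Big(\frac b\lambda-\frac{d_1^2}{\lambda^2}\Big)d\lambda\ge\frac b2\log\Big(1+\frac{T_1}{\lambda_0}\Big)\ge c\log(1+T).
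$$
Our barrier is
$$
w(t,x)=Fg(t)-\rho_cx+\gamma\big(\sqrt{\lambda(t)^2+x^2}-\lambda(t)+\mu(t)\big).
$$
It is convex in $x$, and $p=-\partial_xw\in[\rho_c/2,\rmax)$. Let $d=d(t,x)\in[\emin,d_1]$ be defined by $w(t,x)-w(t,x+d)=1$, and let $h=1-\lambda/\sqrt{\lambda^2+x^2}$.

By Taylor's formula, $p-1/d\ge\frac d2\min_{[x,x+d]}\partial_{xx}w\ge0$. This minimum is at least $\gamma/(12\lambda)$ if $|x|\le\lambda$. Moreover $(p-\rho_c)^2\le2\gamma^2h$. Hence
$$
pV(d)\ge f(p)+\frac\kappa2p\Big(p-\frac1d\Big)\ge F-K\gamma^2h+\frac{2b\gamma}\lambda{\bf 1}_{|x|\le\lambda}.
$$
When the light is green, $\partial_tw=F-\gamma h+\gamma b/\lambda$. Since $K\gamma\le1/2$, and $h>1/4$ for $|x|\ge\lambda$, we get $\partial_tw<pV(d)$. When the light is red, $\partial_tw=\gamma(\theta^1/\theta^2)(h-d_1^2/\lambda^2)$. This is less than $pV(d)$ by the choice of $\gamma$. It is negative for $|x|\le d_1$, because $h\le x^2/(2\lambda^2)$.

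We claim that $w(t,Z_j(t))<j$ for all $t$. This holds for $t=0$, and we argue by induction on $j$. At a first time of equality, $\partial_tw\ge p\dot Z_j\ge0$, and the vehicle ahead, if any, is at distance more than $d$. Thus $\dot Z_j\ge V(d)$, unless the light is red and $|Z_j|\le d_1$. Both cases contradict the previous paragraph.

Finally, if $n^1(t)<N$, the vehicle $j=n^1(t)+1$ is on Road $1$. So $n^1(t)+1>w(t,0)=Fg(t)+\gamma\mu(t)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.opt}(i)]
By \eqref{germ}, $\bar n^1(t)\le\theta Ft$. We use Lemma \ref{lem.gain} at $t=\min(T_1,t_*)$ and, if $T\le t_*$, at $t=\lfloor t_*/T\rfloor T$. This gives
$$
\ep\sup_{t\le t_*}(n^1-\bar n^1)(t)\ge c\Big(\frac{\log(1+T)}T+\min(1,\ep T)\Big)-\ep .
$$
The quantity in parentheses is at least $\sqrt\ep\log2$, so the last term is absorbed for small $\ep$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
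The first statement follows from Theorem \ref{thm.main}. For the converse, take the above family and use scaled variables. On Road $1$, the densities $\rho^{\ep,1}(t,\cdot)$ and $\rho^1(t,\cdot)$ are supported in a fixed bounded set. Their masses are $2F-u^{\ep,1}(t,0)+O(\ep)$ and $2F-U^1(t,0)$. So the convergence of the densities implies $u^{\ep,1}(\cdot,0)\to U^1(\cdot,0)$ in $L^1(0,2)$. These maps are nondecreasing and vanish at $0$, and the limit is continuous. Hence the convergence is uniform on $[0,1]$. Theorem \ref{thm.opt}(i) then forces $T\to\infty$ and $\ep T\to0$.
\end{proof}

\subsection{Waves in resonance with the light}

\begin{proof}[Proof of Theorem \ref{thm.opt}(ii)]
If $T\le\sqrt{t_*}$, then $\ep T|\log(\ep T)|\le CT^{-1}\log T$, and part (i) suffices. Assume $T\ge\sqrt{t_*}$, so that $\log t_*\le2\log T$. In view of part (i), it is enough to find data with $E^\ep(0)\le\ep$ and
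\be\label{goal}
\sup_{t\le t_*}(n^2-\bar n^2)(t)\ge cT\log(t_*/T)-C\big(T+t_*T^{-1}\log T\big).
\ee
Fix $\bar p\in(\rho_c,\rmax)$. Set $\sigma=-f'(\bar p)>0$, $\beta=\min(\bar p,\rmax-\bar p)$ and
$$
\psi(y)=\beta\,{\rm dist}\big(y,\sigma(T_1+T\mathbb Z)\big).
$$
In unscaled variables, we take $\bar\rho^0=\bar p-\psi'$ and $\bar\rho^1=\bar\rho^2=\rmax$ for $|x|<c_*t_*$, and $0$ elsewhere. On each road we put one vehicle for each nonzero integer value of $U^l(0,\cdot)$, at a point where this value is taken. Then $\delta\le1$.

For $t\le t_*$, the infimum defining $\bar A^l(t)$ can be restricted to $|y|\le c_*t$. We find $\bar A^1(t)=\bar A^2(t)=Ft$ and $\bar A^0(t)=f(\bar p)t-\psi(0)+h(t)$, where
$$
h(t)=\min_{0\le y\le c_*t}\{\psi(y)+\Omega(t,y)\},\qquad\Omega(t,y)=L(t,-y)-tf(\bar p)-\bar py .
$$
We have $\Omega(t,\sigma t)=0$, and $\Omega(t,y)\ge q(y-\sigma t)-Ktq^2/2$ whenever $|q|\le\beta$. So $0\le h(t)\le\psi(\sigma t)\le CT$. In particular, $h$ vanishes at the beginning of each green phase of Road $2$.

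At the end $t=iT$ of such a phase, we have $h(t)\ge cT/i$. Indeed, $\psi(y)\ge cT$ if $|y-\sigma t|\le\sigma\underline\theta T/2$. For the other values of $y$, we take $q=\pm c'/i$ with $c'$ small and get $\Omega(t,y)\ge cT/i$.

Let $[a,b)$ be the green phase of Road $2$ with $b=iT\le t_*$. We apply Lemma \ref{lem.alt}, with $s_0=0$ in the case of \eqref{unsat}, and bound $n^l(a)$ from above by Proposition \ref{prop.up}. If \eqref{sat} holds or if $l=2$, we get $[n^2]_a^b\ge FT_2-C\log T$. Otherwise we get $[n^2]_a^b\ge[\bar A^0]_a^b-C\log T$. Since $\bar A^0$ is $F$-Lipschitz, in all cases
$$
[n^2]_a^b\ge[\bar A^0]_a^b-C\log T\ge f(\bar p)T_2+cT/i-C\log T .
$$
On the other hand, $\bar n^1(t)\le\theta^1Ft<\bar A^1(t)$ for $0<t\le t_*$. By (Q3) and (Q1) for $\bar n$,
$$
\bar n^2(t)\le\theta^2\bar n^0(t)\le\theta^2f(\bar p)t+CT .
$$
Summing the previous bound over $i\le t_*/T$ gives \eqref{goal}.
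\end{proof}

\section{A traffic light with a fixed period}\label{sec.fixed}

We prove Theorem \ref{thm.fixed}. In this section, constants may also depend on $T$.

\subsection{The resonant configurations}

Fix $\zeta\in(0,\underline\theta T/4]$ such that $2\zeta\le T_k-\tau_k$ for each $k$ with $T_k>\tau_k$. Let $m$ be a large integer and $\Theta=mT$. Define $\bar e\in(\emin,e_c)$ by $f(1/\bar e)=1/\Theta$, and set $\nu=V(\bar e)=\bar e/\Theta$. A uniform flow with spacing $\bar e$ carries one vehicle every $m$ periods. Below, $o(1)$ refers to $m\to\infty$ and is uniform in all the other variables. We have
$$
\nu=(\emin+o(1))/\Theta,\qquad\bar e-\emin=(\tau+o(1))\nu .
$$
Choose an incoming road, which we call \emph{favored}. Let $s_1\in[\Theta/2,\Theta/2+T)$ be such that $s_1-\zeta$ is the beginning of a green phase of this road. For $i\in\mathbb Z$, set $s_i=s_1+(i-1)\Theta$ and
$$
\bar Z_i(t)=\emin+\nu(t-s_{i+1})=\nu\,(t-s_i-\tau+o(1)).
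$$
The $\bar Z_i$ form a uniform flow with spacing $\bar e$. Moreover $\bar Z_{i-1}(s_i)=\emin$, and $\bar Z_0(0)\in(0,\emin)$ for large $m$.

Let $M=\lceil6t_*/\tau\rceil$. At time $0$ we put vehicles at $\bar Z_i(0)$, $-M\le i\le0$, on Road $0$. On each incoming road we put vehicles at $-j\bar e$, $1\le j\le M$. For either choice of the favored road, this family is well prepared, with the same scaled limit $\bar\rho^l=\bar e^{-1}{\bf 1}_{|x|<6\bar e/\tau}$.

Let $Z_i$ be the position of the vehicle with label $i$ on Road $0$, and $Y_i=Z_i-\bar Z_i$. For $i\ge1$, let $t_i$ be its time of entry, and set $t_0=0$. For $i>-M$, as long as vehicle $i$ is on Road $0$,
\be\label{eq.Y}
\dot Y_i=V(\bar e+Y_{i-1}-Y_i)-V(\bar e)=\alpha_i(t)(Y_{i-1}-Y_i),\qquad0\le\alpha_i\le1/\tau .
\ee

\begin{Proposition}\label{prop.slots}
There are constants $C_5,C_6$, independent of $m$, with the following property. Let $m$ be large, and then $\ep$ small. For each $i\ge1$ with $s_i\le t_*+2\Theta$,
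\be\label{slot}
s_i-\zeta<t_i\le s_i+C_5,\qquad|Y_i(t)|\le\nu^2+C_6\nu\exp\Big(-\frac{t-s_i}{4\tau}\Big)\ \text{ on }[t_i,2t_*].
\ee
Moreover:

(a) $|Y_{i-1}|\le2\nu^2$ on $[s_i-\Theta/2,2t_*]$;

(b) before time $t_i$, the leaders of both incoming roads are in $[-2e_c,0)$;

(c) $t_i\le b$ whenever $b\ge s_i+\tau_k+\zeta$ is the end of a green phase of Road $k$, $k=1,2$.
\end{Proposition}

\begin{proof}
We take $C_5=\tau_1+\zeta+T$ and $C_6=(C_5+\zeta+2\tau+1)\exp(C_5/(4\tau))$. The indices under consideration are smaller than $M$, so the incoming roads do not empty.

We have $|Y_{-M}(t)|\le V_{\max}t$. By \eqref{eq.Y}, $|Y_i(t)|\le\tau^{-1}\int_0^t|Y_{i-1}|$ for $-M<i\le0$. Hence, for $t\le2t_*$ and small $\ep$,
$$
|Y_0(t)|\le V_{\max}\tau\frac{(M/3)^{M+1}}{(M+1)!}\le\nu^2 .
$$
We now fix $i\ge1$ and assume that \eqref{slot} holds for the smaller positive indices. Then $t_{i-1}\le s_i-\Theta/2$. Property (a) follows for large $m$, because $\nu$ is of order $1/m$ while $\exp(-\Theta/(8\tau))$ is exponentially small.

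\smallskip
{\it Step 1: no early entry.} By (a), $Z_{i-1}(s_i-\zeta)\le\emin-\nu\zeta+2\nu^2<\emin$. Lemma \ref{lem.basic} gives $t_i>s_i-\zeta$.

\smallskip
{\it Step 2: proof of (b).} Consider an incoming road. We show, by induction on $h\le i-1$, that on $[t_h,t_{h+1})$ the $j$-th vehicle from the junction is at or ahead of
$$
-(j+1)e_c+\min\big(e_c,V(e_c)(t-t_h)\big),\qquad j\ge1 .
$$
This is true at time $t_0=0$. These barriers have spacing $e_c$ and speed at most $V(e_c)$, and the first one stays at distance at least $e_c$ from $0$. A leader at $x$ has speed at least $V(-x)$. So the bound propagates, by comparison, up to $t_{h+1}$. For $h\le i-2$ we have $t_{h+1}-t_h\ge\Theta/2-\zeta-C_5\ge e_c/V(e_c)$. The barriers have then advanced by $e_c$, which restores the bound at $t_{h+1}$ after the vehicles are renumbered.

\smallskip
{\it Step 3: proof of (c).} Let $x(t)$ be the position of the leader of Road $k$, for $t$ in $J=[s_i-\Theta/2,\min(t_i,s_i+\Theta/2))$. Set
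$$
W=\max(\bar Z_i-2\nu^2-x,\,0).
$$
By (b), $W\le3e_c$. When Road $k$ is red, $\dot W\le\nu$. When it is green and $W>0$, the gap $Z_{i-1}-x$ is at least $\bar e+W$ by (a). By the concavity of $V$,
$$
\dot W\le V(\bar e)-V(\bar e+W)\le-V'(\bar e+W)W .
$$
As $V'(\bar e+W)\ge V'(4e_c)>0$, we first get $W(t+T)\le qW(t)+\nu T$, with $q<1$ independent of $m$. Therefore $W\le C\nu$ on $J\cap[s_i-\Theta/4,\infty)$. On this set $V'(\bar e+W)=1/\tau+o(1)$. So, at the successive ends $b$ of the green phases of Road $k$,
$$
W(b)\le\big(W(b-T)+\nu T_{k'}\big)\exp\big(-T_k/\tau+o(1)\big).
$$
If $b\in J$ and $b\ge s_i$, we can iterate this at least $m/4-1$ times. We obtain $W(b)\le\nu(\tau_k-\tau+o(1))$, whence
$$
0>x(b)\ge\nu\,(b-s_i-\tau_k-o(1)).
$$
For large $m$, this is impossible if $b\ge s_i+\tau_k+\zeta$. The first such $b$ is smaller than $s_i+\Theta/2$, so it satisfies $b\ge t_i$. This proves (c), and in particular $t_i\le s_i+C_5$.

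\smallskip
{\it Step 4: relaxation on Road $0$.} Let $G(t)=C_6\nu\exp(-(t-s_i)/(4\tau))$. We have
$$
|Y_i(t_i)|=|\bar Z_i(t_i)|\le\nu(C_5+\zeta+2\tau)<G(t_i).
$$
Suppose that $|Y_i|=\nu^2+G$ at a first time $t\in(t_i,2t_*]$. By induction, $|Y_{i-1}(t)|\le\nu^2+G(t)\exp(-\Theta/(4\tau))$. The gap $Z_{i-1}(t)-Z_i(t)$ lies in $[\emin,\emin+o(1)]$, so $\alpha_i(t)\ge1/(2\tau)$. By \eqref{eq.Y},
$$
\frac d{dt}|Y_i|\le-\frac G{2\tau}\big(1-\exp(-\Theta/(4\tau))\big)<-\frac G{4\tau}=G',
$$
a contradiction. This completes the induction.
\end{proof}

\subsection{Proof of the failure of homogenization}

\begin{proof}[Proof of Theorem \ref{thm.fixed}]
We fix $m$ as in Proposition \ref{prop.slots}, and let $k$ denote the favored road. Since $\Theta$ is a multiple of $T$, each interval $[s_i-\zeta,s_i-\zeta+T_k)$ is a green phase of Road $k$. The proposition covers all the entries up to time $t_*$.

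Assume first that $T_k>\tau_k$. By the choice of $\zeta$, property (c) applies to $b=s_i-\zeta+T_k$. So $t_i\in(s_i-\zeta,s_i-\zeta+T_k]$. By Lemma \ref{lem.basic}, every entering vehicle comes from Road $k$. Thus $n^{k'}=0$ on $[0,t_*]$.

Next, we make no assumption on $T_k$. If vehicle $i$ does not come from Road $k$, then $t_i>s_i-\zeta+T_k$. During the last quarter of the green phase $[s_i-\zeta,s_i-\zeta+T_k)$, property (a) gives
$$
Z_{i-1}\ge\emin+\nu T_k/2-2\nu^2\ge\emin+\nu T_k/4 .
$$
So the leader of Road $k$ advances by at least $d_0=\frac{T_k}4V(\emin+\nu T_k/4)>0$. By (b), this can happen for at most $2e_c/d_0$ consecutive indices. As there is one entry per time $\Theta$, we obtain $\liminf_{\ep\to0}u^{\ep,k}(t,0)\ge c_0t$ for $t\le1$ and some $c_0>0$.

The two families of the theorem are obtained by favoring first a road with $T_k>\tau_k$, and then the other one.

Finally, if $T\ge3\tau$, the longer phase satisfies $T_k\ge3\tau/2$. Then
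$$
(T_k-\tau)(\exp(T_k/\tau)-1)\ge\frac{T_k}3(\exp(3/2)-1)>T_k\ge T_{k'},
$$
which means that $T_k>\tau_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACC} F. Ancona, P. Cardaliaguet and A. Cesaroni, On micro-macro derivation of traffic flow models with $(A,B)$-connection and its stability, arXiv:2610.21519.

\bibitem{AKR} B. Andreianov, K. H. Karlsen and N. H. Risebro, A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux, Arch. Ration. Mech. Anal. 201 (2011), 27--86.

\bibitem{BN} A. Bressan and K. T. Nguyen, Conservation law models for traffic flow on a network of roads, Netw. Heterog. Media 10 (2015), 255--293.

\bibitem{C} P. Cardaliaguet, A microscopic derivation of a traffic flow model on a junction with two entry lines, ESAIM Math. Model. Numer. Anal. 59 (2025), 2021--2054. Statements are quoted from arXiv:2409.01047.

\bibitem{CF} P. Cardaliaguet and N. Forcadel, Microscopic derivation of a traffic flow model with a bifurcation, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2111.07619.

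\bibitem{CFM} P. Cardaliaguet, N. Forcadel and R. Monneau, A class of germs arising from homogenization in traffic flow on junctions, J. Hyperbolic Differ. Equ. 21 (2024); arXiv:2311.11709.

\bibitem{CD} L.-P. Chaintron and S. Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton--Jacobi equations, arXiv:2506.13255.

\bibitem{Da} C. F. Daganzo, The cell transmission model, part II: network traffic, Transp. Res. B 29 (1995), 79--93.

\bibitem{DR} M. Di Francesco and M. D. Rosini, Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit, Arch. Ration. Mech. Anal. 217 (2015), 831--871.

\bibitem{DuR} P. Dupuis and K. Ramanan, A Skorokhod problem formulation and large deviation analysis of a processor sharing model, Queueing Syst. 28 (1998), 109--124.

\bibitem{FSZ} N. Forcadel, W. Salazar and M. Zaydan, Specified homogenization of a discrete traffic model leading to an effective junction condition, Commun. Pure Appl. Anal. 17 (2018), 2173--2206.

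\bibitem{HGPFY} K. Han, V. V. Gayah, B. Piccoli, T. L. Friesz and T. Yao, On the continuum approximation of the on-and-off signal control on dynamic traffic networks, Transp. Res. B 61 (2014), 73--97.

\bibitem{KR} K. H. Karlsen and N. H. Risebro, A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws, Nonlinear Anal. 50 (2002), 455--469.

\bibitem{Li} P.-L. Lions, Generalized Solutions of Hamilton--Jacobi Equations, Pitman, 1982.

\bibitem{Ne} G. F. Newell, A simplified theory of kinematic waves in highway traffic, I--III, Transp. Res. B 27 (1993), 281--313.

\bibitem{Pa} E. Yu. Panov, Existence of strong traces for quasi-solutions of multidimensional conservation laws, J. Hyperbolic Differ. Equ. 4 (2007), 729--770.

\bibitem{PG} A. K. Parekh and R. G. Gallager, A generalized processor sharing approach to flow control in integrated services networks: the single-node case, IEEE/ACM Trans. Netw. 1 (1993), 344--357.

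\end{thebibliography}

\end{document}
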